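\documentclass[11pt,a4paper,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the quenched limit theorems for multi-player leagues with ergodic strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga and Cavalli proved a quenched law of large numbers and a quenched central limit theorem for the number of wins of a team in a league with random, fluctuating strengths. They also proved a quenched central limit theorem for sums $\sum_j g(\bm\xi_j,s_j)$, with $\bm\xi$ a mixing process and $(s_j)_j$ a frozen i.i.d.\ sample. We give short, self-contained proofs of the three theorems in their full generality.

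The main step is a double telescoping sum. It shows that the characteristic function of a sum of bounded mixing variables almost factorizes over \emph{adjacent} blocks of \emph{fixed} length. The only limit theorems used are the strong law of large numbers for i.i.d.\ variables and L\'evy's continuity theorem.
\end{abstract}

\section{Introduction}

In a sports league the results of a team are correlated, because its form persists from one day to the next. They also have different distributions, because its opponents are not equally strong. Borga and Cavalli~\cite{BC21} introduced a model with both features and showed that, given the initial strengths, the number of wins of a team has Gaussian fluctuations.

Their proof uses Bernstein's method of big and small blocks, a fourth moment estimate, monotone class arguments, and a concentration inequality for dependency graphs. A further step combines the fluctuations of the strengths with those of the matches. In this paper we replace these steps by one covariance estimate (Lemma~\ref{lem:key}) and one application of the strong law of large numbers (Lemma~\ref{lem:blocks}). Other possible approaches, and the origin of the ideas we use, are discussed in Section~\ref{sect:literature}.

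\subsection{The model}

\textbf{Notation.} As in \cite{BC21}, random quantities are printed in bold, $\N=\{1,2,\dots\}$ and $\R_+=[0,\infty)$. For bounded complex random variables we put $\Cov(\bm Y,\bm Z)=\E[\bm Y\bm Z]-\E[\bm Y]\E[\bm Z]$, without conjugation. If $\bm Y,\bm Z$ take values in $[0,1]$, writing $\bm Y=\int_0^1\mathds 1_{\{\bm Y>x\}}dx$, and likewise for $\bm Z$, gives Hoeffding's identity
\begin{equation}\label{eq:hoeffding}
\Cov(\bm Y,\bm Z)=\int_0^1\!\!\int_0^1\big(\P(\bm Y>x,\bm Z>y)-\P(\bm Y>x)\P(\bm Z>y)\big)\,dx\,dy.
\end{equation}

\noindent\textbf{The model.} Teams $T_0,\dots,T_{2n-1}$ play a round-robin tournament lasting $2n-1$ days. The team $T_j$ has an initial strength $\bm s_j\in\R_+$, and its strength on day $k$ is $\bm s_j\bm\xi^j_k$, where $\bm\xi^j=(\bm\xi^j_k)_{k\in\N}$ is an $\R_+$-valued process. Given all the strengths, the matches are independent, and a team of strength $x$ beats a team of strength $y$ with probability $f(x,y)$. The only property of $f:\R_+^2\to[0,1]$ that we need is measurability.

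\subsection{Goal of the paper}

Fix $\bm s_0=s\in\R_+$ and let $\bm W_n(s)$ count the wins of $T_0$. We study $\bm W_n(s)$ under the law $\P_{\vec s}$ obtained by freezing the other initial strengths at the values $\vec s=(s_j)_{j\in\N}$. We adopt the convention of \cite{BC21} that $T_0$ meets $T_j$ on day $j$; other calendars are treated in Remark~\ref{rem:calendar}.

\subsection{Our assumptions}

\subsubsection{Assumptions for the law of large numbers}\label{ass:LLN}

The strengths $(\bm s_j)_{j\in\N}$ are i.i.d.\ with law $\mu$. The processes $\bm\xi^j$ are independent of them, and are independent copies of a process $\bm\xi$ such that, for some law $\nu$ on $\R_+$,
\begin{equation}\label{eq:stat}
\bm\xi_j\sim\nu\quad\text{and}\quad(\bm\xi_j,\bm\xi_k)\stackrel{d}{=}(\bm\xi_{j+a},\bm\xi_{k+a})\qquad\text{for all }j,k,a\in\N.
\end{equation}
Full stationarity is not required. The process is weakly mixing in the following sense: whenever $A\in\sigma(\bm\xi_1)$ and $B_k\in\sigma(\bm\xi_k)$ for all $k$,
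\begin{equation}\label{eq:weak}
\frac1m\sum_{k=1}^m|\P(A\cap B_k)-\P(A)\P(B_k)|\xrightarrow[m\to\infty]{}0.
\end{equation}

\subsubsection{Further assumptions for the central limit theorem}

Let $\alpha_d$ be the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over all $j\in\N$, $A\in\sigma(\bm\xi_k:k\le j)$ and $B\in\sigma(\bm\xi_k:k\ge j+d)$. For the central limit theorems we require
\begin{equation}\label{eq:sum}
\sum_{d=1}^\infty\alpha_d<\infty.
\end{equation}
The additional hypothesis in \cite{BC21} on the existence of two block lengths $p(n)$ and $q(n)$ plays no role here.

\subsection{Main results}

\subsubsection{Results for the model of multi-player leagues}

Let $\bm V,\bm V'\sim\nu$ and $\bm U,\bm U'\sim\mu$ be independent of each other and of everything else. For a bounded measurable function $g:\R_+^2\to\R$, put $\tilde g(x,y)\coloneqq g(x,y)-\E[g(\bm V,y)]$ and
\begin{equation}\label{eq:rho}
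\rho_g^2\coloneqq\E\big[\tilde g(\bm V,\bm U)^2\big]+2\sum_{k=1}^\infty\E\big[\tilde g(\bm\xi_1,\bm U)\,\tilde g(\bm\xi_{1+k},\bm U')\big].
\end{equation}
Set also $F_s(x,y)\coloneqq\E[f(sx,y\bm V')]$. The next two results are Theorems 1.3 and 1.4 of \cite{BC21}.

\begin{thm}[Quenched law of large numbers]\label{thm:LLN}
Under the assumptions of Section~\ref{ass:LLN}, for each $s\in\R_+$ and $\mu^\N$-almost every $\vec s$, we have under $\P_{\vec s}$
\[
\frac{\bm W_n(s)}{2n}\xrightarrow{P}\ell(s)\coloneqq\E[f(s\bm V,\bm U\bm V')].
\]
\end{thm}

\begin{thm}[Quenched central limit theorem]\label{thm:CLT}
Assume in addition \eqref{eq:sum}. For each $s\in\R_+$ and $\mu^\N$-almost every $\vec s$, we have under $\P_{\vec s}$
\[
\frac{\bm W_n(s)-\E_{\vec s}[\bm W_n(s)]}{\sqrt{2n}}\xrightarrow{d}\bm{\mathcal N}\big(0,\sigma(s)^2+\rho(s)^2\big).
\]
Here $\sigma(s)^2=\E[F_s(\bm V,\bm U)-F_s(\bm V,\bm U)^2]$, and $\rho(s)^2=\rho_{F_s}^2$ is given by a convergent series.
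\end{thm}

\subsubsection{A quenched CLT for functionals of mixing processes, and relation with earlier work}\label{sect:literature}

The same argument proves Theorem 1.6 of \cite{BC21}.

\begin{thm}\label{thm:g}
Assume \eqref{eq:stat} and \eqref{eq:sum}, and let $g:\R_+^2\to\R$ be bounded and measurable. The series in \eqref{eq:rho} converges absolutely and, for $\mu^\N$-almost every $\vec s$,
\[
\frac1{\sqrt{2n}}\sum_{j=1}^{2n-1}\tilde g(\bm\xi_j,s_j)\xrightarrow{d}\bm{\mathcal N}(0,\rho_g^2).
\]
\end{thm}

In both central limit theorems the limiting variance may be zero, and this case needs no separate treatment.

For bounded stationary sequences, the central limit theorem under \eqref{eq:sum} is due to Ibragimov \cite{Ibr62}. Non-stationary versions were obtained by Herrndorf \cite{Her84} and Rio \cite{Rio97}. When $\rho_g^2>0$, Theorem~\ref{thm:g} can be deduced from these once the quenched variance has been computed; Hella and Stenlund \cite{HS18} study such a two-step scheme for random dynamical systems. That route leaves the main work inside the quoted theorem.

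The usual alternatives to Bernstein's method each have a cost. Bolthausen's version of Stein's method \cite{Bol82} needs growing neighbourhoods and covariance estimates involving four summands. Gordin's method \cite{Gor69} needs a martingale approximation and the martingale central limit theorem. The Lindeberg method \cite{Rio97,Neu13} needs a Taylor expansion around the dependent partial sum, whose terms must be decoupled and matched with the covariances.

Our outline is that of Newman's proof for associated variables \cite{New80}: compare blocks of a fixed length $m$ with independent blocks, and let $m\to\infty$ at the end. Arab and Oliveira \cite{AO17} use this outline under an assumed covariance bound for Lipschitz functions. It requires an error of order $u^2$ when the characteristic function at $u$ is factorized over two adjacent blocks. A direct application of the mixing inequality does not give such a bound, which is why Bernstein's method inserts gaps.

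We observe that the bound follows from telescoping both exponentials, in opposite directions. Telescoping the past alone is a standard device of the Lindeberg method for mixing sequences \cite{Rio97}. Telescoping the future as well supplies the second factor $u$, and no expansion around a dependent sum is then needed. We do not know a reference for this two-sided estimate, although it is elementary enough to have been noticed before. None of the results quoted in this discussion is used in the proofs.

\subsubsection{A common setting for the three theorems}\label{sect:setting}

Let $\bm\xi$ satisfy \eqref{eq:stat}. Let $(\bm\eta_j)_{j\in\N}$ be i.i.d.\ random vectors independent of $\bm\xi$, and let $G(x,\eta,y)$ be a measurable function with values in $[0,1]$. For a deterministic sequence $\vec s$, define
\[
g(x,y)\coloneqq\E[G(x,\bm\eta_1,y)],\qquad
\bm X_j(y)\coloneqq G(\bm\xi_j,\bm\eta_j,y)-\E[g(\bm V,y)],\qquad
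\bm S_N\coloneqq\sum_{j=1}^N\bm X_j(s_j),
\]
with $\bm S_0=0$. Each $\bm X_j(y)$ is centered and $|\bm X_j(y)|\le1$. Put $c_0\coloneqq\E[\bm X_1(\bm U)^2]$ and, for $k\ge1$,
\begin{equation}\label{eq:ck}
c_k\coloneqq\E[\bm X_1(\bm U)\bm X_{1+k}(\bm U')]
=\E[\tilde g(\bm\xi_1,\bm U)\tilde g(\bm\xi_{1+k},\bm U')]
=\Cov\big(h(\bm\xi_1),h(\bm\xi_{1+k})\big),
\end{equation}
where $h(x)\coloneqq\E[g(x,\bm U)]\in[0,1]$. The two equalities follow by integrating out first $\bm\eta_1,\bm\eta_{1+k}$ and then $\bm U,\bm U'$.

To obtain the league, take independent uniform variables $\bm\theta_j$ on $[0,1]$, independent of all the strengths, and set
\begin{equation}\label{eq:league}
\bm\xi=\bm\xi^0,\qquad\bm\eta_j=(\bm\xi^j_j,\bm\theta_j),\qquad G(x,(v,\theta),y)=\mathds 1_{\{\theta\le f(sx,yv)\}}.
\end{equation}
The variables $G(\bm\xi_j,\bm\eta_j,s_j)$ then have the joint law, under $\P_{\vec s}$, of the indicators of the wins of $T_0$. In this case $g=F_s$, and $\bm W_n(s)-\E_{\vec s}[\bm W_n(s)]$ is distributed as $\bm S_{2n-1}$.

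\section{Proof of the law of large numbers}

From now on we work in the setting of Section~\ref{sect:setting}. Theorem~\ref{thm:LLN} reduces to the following statement.

\begin{prop}\label{prop:LLN}
If \eqref{eq:weak} holds, then $\E[\bm S_N^2]/N^2\to0$ for $\mu^\N$-almost every $\vec s$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
We have $\E_{\vec s}[\bm W_n(s)]=\sum_{j=1}^{2n-1}\E[F_s(\bm V,s_j)]$. By the strong law of large numbers, $\E_{\vec s}[\bm W_n(s)]/(2n)\to\ell(s)$ for almost every $\vec s$. Now apply Proposition~\ref{prop:LLN} to \eqref{eq:league} and use Chebyshev's inequality.
\end{proof}

It remains to prove the proposition. For $m,r\in\N$, define
\[
\bm B_r=\bm B_r^{(m)}\coloneqq\bm S_{rm}-\bm S_{(r-1)m},\qquad
\tau_m^2\coloneqq c_0+2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)c_k.
\]
The blocks $\bm B_r$ are centered and $|\bm B_r|\le m$. The next lemma will also serve for the central limit theorems.

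\begin{lem}\label{lem:blocks}
For $\mu^\N$-almost every $\vec s$,
\begin{equation}\label{eq:blocks}
\frac1{Km}\sum_{r=1}^K\E[\bm B_r^2]\xrightarrow[K\to\infty]{}\tau_m^2\qquad\text{for all }m\in\N.
\end{equation}
In particular $\tau_m^2\ge0$.
\end{lem}

\begin{proof}
Fix $m$ and consider the bounded measurable function
\[
v(y_1,\dots,y_m)\coloneqq\sum_{j,k=1}^m\E[\bm X_j(y_j)\bm X_k(y_k)].
\]
Each term involves at most two times, so \eqref{eq:stat} gives $\E[\bm B_r^2]=v(s_{(r-1)m+1},\dots,s_{rm})$. Under $\mu^\N$ these quantities are i.i.d., with mean $mc_0+2\sum_{k=1}^{m-1}(m-k)c_k=m\tau_m^2$. Apply the strong law of large numbers for each of the countably many values of $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
Let $\vec s$ satisfy \eqref{eq:blocks}, fix $m$, and put $K=\lfloor N/m\rfloor$. We have $|\bm S_N-\bm S_{Km}|\le m$, and $\bm S_{Km}^2\le K\sum_{r\le K}\bm B_r^2$ by the Cauchy--Schwarz inequality. Hence
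\[
\limsup_{N\to\infty}\frac{\E[\bm S_N^2]}{N^2}\le\frac{\tau_m^2}m\le\frac1m+\frac2m\sum_{k=1}^{m-1}|c_k|.
\]
Write $A_k^x=\{h(\bm\xi_k)>x\}$. By \eqref{eq:ck} and \eqref{eq:hoeffding},
\[
\frac1m\sum_{k=1}^{m-1}|c_k|\le\int_0^1\!\!\int_0^1\frac1m\sum_{k=2}^m\big|\P(A_1^x\cap A_k^y)-\P(A_1^x)\P(A_k^y)\big|\,dx\,dy.
\]
This tends to $0$ as $m\to\infty$, by \eqref{eq:weak} and dominated convergence.
\end{proof}

\section{Proof of the central limit theorems}

We first deduce Theorems~\ref{thm:CLT} and~\ref{thm:g} from the following proposition, whose proof occupies the rest of the section.

\begin{prop}\label{prop:CLT}
If \eqref{eq:sum} holds, then $\tau^2\coloneqq c_0+2\sum_{k\ge1}c_k$ converges absolutely and is non-negative. Moreover $\bm S_N/\sqrt N\xrightarrow{d}\bm{\mathcal N}(0,\tau^2)$ for $\mu^\N$-almost every $\vec s$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:CLT} and~\ref{thm:g}]
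Take $N=2n-1$, so that $N/(2n)\to1$.

For Theorem~\ref{thm:CLT}, use \eqref{eq:league}. Given $(\bm\xi_1,\bm U)$, the variable $\bm X_1(\bm U)$ is a shifted Bernoulli variable, with mean $\tilde F_s(\bm\xi_1,\bm U)$ and variance $F_s(\bm\xi_1,\bm U)-F_s(\bm\xi_1,\bm U)^2$. Thus $c_0=\sigma(s)^2+\E[\tilde F_s(\bm V,\bm U)^2]$, and \eqref{eq:ck} gives $\tau^2=\sigma(s)^2+\rho(s)^2$.

For Theorem~\ref{thm:g}, an affine change of $g$ allows us to assume $0\le g\le1$. Take $G(x,\eta,y)=g(x,y)$. Then $\bm X_j(y)=\tilde g(\bm\xi_j,y)$ and $\tau^2=\rho_g^2$.
\end{proof}

We need the classical covariance inequality for mixing sequences (cf.\ \cite[Theorem 17.2.1]{IL71}). We include the proof, which also takes care of the variables $\bm\eta_j$.

\begin{lem}\label{lem:cov}
Let $j<k$. If $\bm Y$ and $\bm Z$ are bounded complex measurable functions of $(\bm\xi_l,\bm\eta_l)_{l\le j}$ and of $(\bm\xi_l,\bm\eta_l)_{l\ge k}$ respectively, then
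\[
|\Cov(\bm Y,\bm Z)|\le16\,\|\bm Y\|_\infty\|\bm Z\|_\infty\,\alpha_{k-j}.
\]
\end{lem}

\begin{proof}
Given $\bm\xi$, the variables $\bm Y$ and $\bm Z$ are independent. Replacing them by $\E[\bm Y\mid\bm\xi]$ and $\E[\bm Z\mid\bm\xi]$ therefore preserves the covariance, and it does not increase the norms. So we may assume that they are functions of $(\bm\xi_l)_{l\le j}$ and $(\bm\xi_l)_{l\ge k}$. For values in $[0,1]$, the identity \eqref{eq:hoeffding} gives the bound $\alpha_{k-j}$. An affine change gives $4\|\bm Y\|_\infty\|\bm Z\|_\infty\alpha_{k-j}$ for real values. Separating real and imaginary parts costs another factor $4$.
\end{proof}

We come to the main estimate. Put
\[
\delta_m\coloneqq16\sum_{d=1}^\infty\min\Big\{\frac dm,1\Big\}\,\alpha_d.
\]
By \eqref{eq:sum} and dominated convergence, $\delta_m\to0$ as $m\to\infty$.

\begin{lem}\label{lem:key}
For every sequence $\vec s$, all integers $a\ge0$, $m\ge1$, and all $u\in\R$,
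\[
\big|\Cov\big(e^{iu\bm S_a},e^{iu(\bm S_{a+m}-\bm S_a)}\big)\big|\le u^2m\,\delta_m.
\]
\end{lem}

\begin{proof}
Let $b=a+m$. We telescope the first exponential starting from time $1$, and the second one starting from time $b$:
\begin{align*}
e^{iu\bm S_a}&=1+\sum_{j=1}^a\bm Y_j,&\bm Y_j&\coloneqq e^{iu\bm S_{j-1}}\big(e^{iu\bm X_j(s_j)}-1\big),\\
e^{iu(\bm S_b-\bm S_a)}&=1+\sum_{k=a+1}^b\bm Z_k,&\bm Z_k&\coloneqq\big(e^{iu\bm X_k(s_k)}-1\big)e^{iu(\bm S_b-\bm S_k)}.
\end{align*}
The variable $\bm Y_j$ depends only on times up to $j$, and $\bm Z_k$ only on times from $k$ on. Both have modulus at most $|u|$. By bilinearity and Lemma~\ref{lem:cov}, the covariance has modulus at most
\[
16u^2\sum_{j=1}^a\sum_{k=a+1}^b\alpha_{k-j}\le16u^2\sum_{d=1}^\infty\min\{d,m\}\,\alpha_d=u^2m\,\delta_m.
\]
Here we used that a pair $(j,k)$ with $k-j=d$ must satisfy $a<k\le a+\min\{d,m\}$.
\end{proof}

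\begin{proof}[Proof of Proposition~\ref{prop:CLT}]
By \eqref{eq:ck} and \eqref{eq:hoeffding}, $|c_k|\le\alpha_k$ for $k\ge1$. So the series converges absolutely, and $\tau^2=\lim_m\tau_m^2\ge0$ by dominated convergence.

Fix $\vec s$ satisfying \eqref{eq:blocks}, and then $t\in\R$ and $m\in\N$. Put $u=t/\sqrt N$ and $K=\lfloor N/m\rfloor$, with $N$ so large that $|um|\le1$, and write $\varphi_a\coloneqq\E[e^{iu\bm S_a}]$. Since $\bm B_r$ is centered and $|\bm B_r|\le m$, comparing both terms below with $1-u^2\E[\bm B_r^2]/2$ gives
\[
\big|\E[e^{iu\bm B_r}]-e^{-u^2\E[\bm B_r^2]/2}\big|\le\frac{|um|^3}6+\frac{|um|^4}8\le|um|^3.
\]
Lemma~\ref{lem:key} states that $|\varphi_{rm}-\varphi_{(r-1)m}\E[e^{iu\bm B_r}]|\le u^2m\delta_m$. Therefore
\[
\big|\varphi_{rm}-e^{-u^2\E[\bm B_r^2]/2}\,\varphi_{(r-1)m}\big|\le u^2m\,\delta_m+|um|^3.
\]
We iterate this for $r=1,\dots,K$, starting from $\varphi_0=1$. The exponential factors are at most $1$, so the total error is at most the sum of the $K$ errors. Using also $Km\le N$ and $|\varphi_N-\varphi_{Km}|\le|um|$, we obtain
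\begin{equation}\label{eq:final}
\bigg|\E\big[e^{it\bm S_N/\sqrt N}\big]-\exp\Big(-\frac{t^2}{2N}\sum_{r=1}^K\E[\bm B_r^2]\Big)\bigg|\le t^2\delta_m+\frac{|t|^3m^2+|t|m}{\sqrt N}.
\end{equation}
Let $N\to\infty$. Since $Km/N\to1$, it follows from \eqref{eq:blocks} that
\[
\limsup_{N\to\infty}\Big|\E\big[e^{it\bm S_N/\sqrt N}\big]-e^{-t^2\tau^2/2}\Big|\le t^2\delta_m+\big|e^{-t^2\tau_m^2/2}-e^{-t^2\tau^2/2}\big|.
\]
The left-hand side does not depend on $m$, and the right-hand side tends to $0$ as $m\to\infty$. As $t$ was arbitrary, L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{rem}\label{rem:calendar}
Theorems~\ref{thm:LLN} and~\ref{thm:CLT} remain true if $T_0$ meets $T_{\pi_n(j)}$ on day $j$, where the $\pi_n$ are permutations of $\{1,\dots,2n-1\}$ fixed in advance. Indeed, $\E_{\vec s}[\bm W_n(s)]$ does not depend on $\pi_n$, and our estimates at fixed $N$, in particular \eqref{eq:final}, hold for all values of $s_1,\dots,s_N$. So only \eqref{eq:blocks} has to be checked, with $K=\lfloor(2n-1)/m\rfloor$. For each $n$, the $K$ block variances are still i.i.d.\ under $\mu^\N$, with values in $[0,m^2]$ and mean $m\tau_m^2$. By Hoeffding's inequality \cite{Hoe63}, their average differs from this mean by more than $\varepsilon$ with probability at most $2e^{-2K\varepsilon^2/m^4}$. This is summable in $n$, and the Borel--Cantelli lemma applies.
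\end{rem}

\begin{thebibliography}{New80}

\bibitem[AO17]{AO17}
I.~Arab and P.~E. Oliveira.
\newblock Asymptotic results for certain weak dependent random variables.
\newblock arXiv:1702.01092, 2017.

\bibitem[BC21]{BC21}
J.~Borga and B.~Cavalli.
\newblock Quenched law of large numbers and quenched central limit theorem for multi-player leagues with ergodic strengths.
\newblock arXiv:2103.01320, 2021.

\bibitem[Bol82]{Bol82}
E.~Bolthausen.
\newblock On the central limit theorem for stationary mixing random fields.
\newblock {\em Ann. Probab.}, 10(4):1047--1050, 1982.

\bibitem[Gor69]{Gor69}
M.~I. Gordin.
\newblock The central limit theorem for stationary processes.
\newblock {\em Dokl. Akad. Nauk SSSR}, 188:739--741, 1969.

\bibitem[Her84]{Her84}
N.~Herrndorf.
\newblock A functional central limit theorem for weakly dependent sequences of random variables.
\newblock {\em Ann. Probab.}, 12(1):141--153, 1984.

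\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[HS18]{HS18}
O.~Hella and M.~Stenlund.
\newblock Quenched normal approximation for random sequences of transformations.
\newblock arXiv:1810.10760, 2018.

\bibitem[Ibr62]{Ibr62}
I.~A. Ibragimov.
\newblock Some limit theorems for stationary processes.
\newblock {\em Theory Probab. Appl.}, 7:349--382, 1962.

\bibitem[IL71]{IL71}
I.~A. Ibragimov and Yu.~V. Linnik.
\newblock {\em Independent and stationary sequences of random variables}.
\newblock Wolters-Noordhoff, Groningen, 1971.

\bibitem[Neu13]{Neu13}
M.~H. Neumann.
\newblock A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics.
\newblock {\em ESAIM Probab. Stat.}, 17:120--134, 2013.

\bibitem[New80]{New80}
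C.~M. Newman.
\newblock Normal fluctuations and the FKG inequalities.
\newblock {\em Comm. Math. Phys.}, 74(2):119--128, 1980.

\bibitem[Rio97]{Rio97}
E.~Rio.
\newblock About the Lindeberg method for strongly mixing sequences.
\newblock {\em ESAIM Probab. Stat.}, 1:35--61, 1997.

\end{thebibliography}

\end{document}
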